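\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\fu}{{\operatorname{f}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dG}{{\operatorname{d}}\Gamma}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Mourre estimates for Cherenkov radiation and friction]{A short proof of the Mourre estimates\\for Cherenkov radiation and quantum friction}
\author{Claude}
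\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a non-relativistic particle coupled to a quantized field, either in the translation-invariant massive Nelson model or in the friction model of Bruneau and De~Bi\`evre. For both models, Duerinckx and Shirley proved Mourre estimates with $C^\infty$-regularity, which underlie the description of Cherenkov radiation and friction at weak coupling. We give a short and elementary proof of their two theorems in full. A single smooth conjugate operator, built from a logarithm of a sum of exponentials, serves for both models. The Mourre estimate for the Nelson model follows from two convexity inequalities, with no computation of energy thresholds.

\bigskip\noindent
{\sc MSC-class:} 81T10; 81Q10; 47A55; 47B47.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

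\subsection{General overview}
A particle that travels fast enough through a quantized field should radiate and slow down. In a translation-invariant model this is a statement about the Hamiltonian at fixed total momentum $P$: when the energy $\frac12P^2$ of the free particle is embedded in the continuum, it should turn into a resonance as the coupling is switched on. Mourre's method~\cite{Mourre,ABG} is the usual tool for such questions. To describe the resonance as in~\cite{CGH}, it requires a conjugate operator whose iterated commutators with the Hamiltonian are relatively bounded. The natural second-quantized candidates do not have this property.
\begin{enumerate}[---]
\item For the massive Nelson model, the continuous spectrum below the two-boson threshold was studied in~\cite{AMZ,MR,DM}. The conjugate operator of~\cite{MR} gives $C^2$-regularity only.
\smallskip\item For the friction model, the commutator in~\cite{DFS} is the number operator, which the Hamiltonian does not control. A singular variant of the theory is then needed.
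\end{enumerate}
Duerinckx and Shirley~\cite{DS}, building on their paper~\cite{DS21}, removed both obstacles and went beyond the two-boson threshold. Their conjugate operators have the form $D-F$, where $D$ generates dilations and $F$ is a function of the boson positions in which only the $n$ most distant bosons count. We take this idea from them, together with the choice of the center of dilation and the pointwise estimate of commutators with field operators. Our aim is to simplify the proof, which we do in three ways.
\begin{enumerate}[---]
\item In~\cite{DS}, the function $F$ is assembled from order statistics and regularized signs, and it is merely Lipschitz. Its commutator with the field energy is estimated by the $T(1)$ theorem and almost-analytic extensions. We define $F$ by an explicit smooth formula, and Taylor's formula then suffices.
\smallskip\item We average $F$ over dilations. This places it in a linear family that is stable under commutation with $D$, so that commutators of all orders are treated at once.
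\smallskip\item The Mourre estimate for the Nelson model rests in~\cite[Lemmas~3.1, 3.2, 3.4, 3.5]{DS} on a detailed study of implicit formulas for the thresholds. We replace this by a few lines of convexity.
\end{enumerate}
No result of~\cite{DS} is used, and we rely only on textbook facts. Statement numbers for~\cite{DS} refer to the arXiv version. The next two subsections state the theorems. The conjugate operator is constructed in Section~\ref{sec:conj}, and the proofs are completed in Sections~\ref{sec:fric} and~\ref{sec:Nelson}. Conventions on commutators are recalled in Appendix~\ref{app}.

\subsection{Translation-invariant massive Nelson model}

\subsubsection{Description of the model}
Let $\Hc^\fu$ be the bosonic Fock space over $\Ld^2(\R^d)$, with boson momentum $k\in\R^d$. We write $\Omega$ for the vacuum, $\Pi_\Omega=1-\bar\Pi_\Omega$ for the orthogonal projection onto it, $N$ for the number operator, and $\Phi(\rho)=a^*(\rho)+a(\rho)$ for the field operator. Let $\Cc^\fu$ be the algebraic Fock space over $C_c^\infty$. At total momentum $P\in\R^d$, the Nelson Hamiltonian~\cite{Nelson} is
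\begin{equation}\label{eq:H}
H_g(P):=H_0(P)+g\Phi(\rho),\qquad H_0(P):=\tfrac12(P-\dG(k))^2+\dG(\omega),
\end{equation}
where $\rho\in\Ld^2(\R^d)$ and $\omega(k):=\sqrt{m^2+|k|^2}$ with $m>0$. The operator $H_0(P)$ is self-adjoint on its natural domain $\Dc$, and $\Cc^\fu$ is a core.

\subsubsection{Energy-momentum spectrum}
We have $H_0(P)\Omega=\frac12P^2\Omega$. On the $\ell$-boson space with $\ell\ge1$, the operator $H_0(P)$ multiplies by
\[h_\ell(k_1,\ldots,k_\ell):=\tfrac12\Big(P-\sum_{j=1}^\ell k_j\Big)^2+\sum_{j=1}^\ell\omega(k_j).\]
The $\ell$-boson threshold is $E^{(\ell)}:=\min h_\ell$. Since $\omega(k+k')\le\omega(k)+\omega(k')$, merging two bosons does not increase the energy, whence
\begin{equation}\label{eq:mono}
E^{(1)}\le E^{(2)}\le E^{(3)}\le\ldots
\end{equation}

\subsubsection{Main results}
Our first goal is the following statement.

\begin{theor}[Mourre estimate for Nelson model]\label{th:Nelson}
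Let $P\in\R^d$ and $n\ge1$ be such that
\begin{equation}\label{eq:hyp}
n=1\qquad\text{or}\qquad \tfrac12P^2\le E^{(n+1)}.
\end{equation}
There is an operator $A$, essentially self-adjoint on $\Cc^\fu$, for which the following hold.
\begin{enumerate}[(i)]
\item The group $e^{itA}$ preserves $\Dc$, the operator $H_0(P)$ is of class $C^\infty(A)$, and $\ad^s_{iA}(H_0(P))$ extends to an $H_0(P)$-bounded operator for every $s\ge0$.
\smallskip\item If $\e>0$ and $I\subset[E^{(n)}+\e,E^{(n+1)})$ is an interval, then
\begin{equation}\label{eq:Mourre}
\mathds1_I(H_0(P))\,[H_0(P),iA]\,\mathds1_I(H_0(P))\,\ge\,\e\,\bar\Pi_\Omega\mathds1_I(H_0(P))\bar\Pi_\Omega.
\end{equation}
This estimate is strict when $\frac12P^2\notin I$.
\smallskip\item If $\nu\ge1$ is an integer, $\rho\in H^\nu(\R^d)$, and $\langle k\rangle^\nu\nabla^\nu\rho\in\Ld^2(\R^d)$, then $\ad^s_{iA}(\Phi(\rho))$ extends to an $H_0(P)^{1/2}$-bounded operator for $1\le s\le\nu$.
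\end{enumerate}
\end{theor}

This contains~\cite[Theorem~1.2]{DS}. There, the eigenvalue is assumed to be embedded, $n_P$ is defined by $E^{(n_P)}\le\frac12P^2<E^{(n_P+1)}$, and one takes $n=1$ or $n\ge n_P$. By~\eqref{eq:mono}, all such $n$ satisfy~\eqref{eq:hyp}. The values of $n$ excluded by~\eqref{eq:hyp} are not treated in~\cite{DS}, nor here.

\subsection{Quantum friction model}

\subsubsection{Description of the model}
In the model of~\cite{BDB,Bruneau,DFS}, a boson has a vibrational momentum $\eta\in\R^q$ besides its spatial momentum $k\in\R^d$. (The pair $(k,\eta)$ is called $(\xi,k)$ in~\cite{DS}.) The Fock space $\Hc^\fu$ is now built over $\Ld^2(\R^d\times\R^q)$, and the Hamiltonian is~\eqref{eq:H} with $\omega(k,\eta):=|\eta|$. We keep the remaining notation. The kernel $\rho$ is subject to the following condition, for an integer $\nu\ge1$.
\begin{enumerate}[{\rm(Reg$_\nu$)}]
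\item $(1+|\eta|^{-1/2})(\eta\cdot\nabla_\eta)^\alpha(k\cdot\nabla_k)^\beta\nabla_k^\gamma\rho\in\Ld^2(\R^d\times\R^q)$ whenever $\alpha+\beta+\gamma\le\nu$.
\end{enumerate}

\subsubsection{Main results}
The counterpart of Theorem~\ref{th:Nelson} reads as follows.

\begin{theor}[Mourre estimate for quantum friction model]\label{th:fric}
Let $P\ne0$. There is an operator $A$, essentially self-adjoint on $\Cc^\fu$, for which the following hold.
\begin{enumerate}[(i)]
\item The conclusions of Theorem~\ref{th:Nelson}(i) are valid.
\smallskip\item Estimate~\eqref{eq:Mourre} holds for all $\e>0$ and all intervals $I\subset[\frac1{18}P^2+\e,\infty)$. Its right-hand side is at least $\e\mathds1_I(H_0(P))-P^2\Pi_\Omega$, and it is strict when $\frac12P^2\notin I$.
\smallskip\item Under {\rm(Reg$_\nu$)}, the commutator $\ad^s_{iA}(\Phi(\rho))$ extends to an $H_0(P)^{1/2}$-bounded operator for $1\le s\le\nu$.
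\end{enumerate}
\end{theor}

This contains~\cite[Theorem~1.5]{DS}, where $A$ depends on a further parameter $\delta>0$ and the energy range starts at $\frac1{18}P^2+\delta+\e$.

In~\cite[Corollaries~1.3 and~1.6]{DS}, the disappearance of the embedded eigenvalue and the quasi-exponential decay law are derived from these theorems by general perturbation theory~\cite{HS,CGH}. That derivation uses $A$ only through (i)--(iii) and the identity $A\Omega=0$, which also holds here. We do not repeat it.

\section{Construction of conjugate operator}\label{sec:conj}

We treat both models together, with $q=0$ for the Nelson model. We fix $P$ and abbreviate
\[H_0:=H_0(P),\qquad K:=\dG(k),\qquad p:=P-K.\]
The construction depends on an integer $n\ge1$ and a vector $\kappa\in\R^d$, to be chosen in Sections~\ref{sec:fric} and~\ref{sec:Nelson}. Constants in $\lesssim$ never depend on the number $\ell$ of bosons.

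Let $y:=i\nabla_k$ be the boson position. In position representation the variables are $(y,\eta)$, and $k=-i\nabla_y$. The generator of dilations is
\[D:=\dG\big(i\Lambda+i\tfrac{d+q}2\big),\qquad \Lambda:=k\cdot\nabla_k+\eta\cdot\nabla_\eta.\]
On the $\ell$-boson space, $(e^{itD}u)(y,\eta)=e^{t\ell(d-q)/2}u(e^ty,e^{-t}\eta)$. Let $\Sc$ be the space of Fock vectors with finitely many nonzero components, all of Schwartz class. It lies between $\Cc^\fu$ and $\Dc$, and is thus a core for $H_0$. All commutators are computed as forms on $\Sc$.

\subsection{Motivation}
Dilations of the momenta around $\kappa$ are generated by $D-\sum_j\kappa\cdot y_j$. The commutator of this operator with $\frac12p^2$ contains the term $N\kappa\cdot p$, which is not $H_0$-bounded. Following~\cite{DS}, we therefore keep the sum of the coordinates $z_j:=\kappa\cdot y_j$ only when there are at most $n$ bosons. For more bosons we need a substitute with two properties. Its derivatives in the direction $(1,\ldots,1)$ must be bounded, in order to control $p^2$. It must also change little when a boson is added near the origin, in order to control $\Phi(\rho)$.

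\subsection{Soft partial sums}
For $\ell\ge0$ and $z\in\R^\ell$, write $z_S:=\sum_{j\in S}z_j$ and set
\begin{equation}\label{eq:G}
Z_n(z):=\sum_{S\subset\{1,\ldots,\ell\},\ |S|\le n}e^{z_S},\qquad G(z):=\log Z_n(z)-\log Z_n(-z).
\end{equation}
The empty set is included, so $Z_n\ge1$. The function $\log Z_n$ is the classical log-sum-exp smoothing of $\max_{|S|\le n}z_S$, see e.g.~\cite[Section~3.1.5]{BV}. Next we average over dilations, as in G\aa rding's construction of smooth vectors~\cite{Garding}. For real $\psi\in C_c^\infty((1,2))$, let
\[f_\psi(z):=\int_1^2\psi(\beta)\,G(\beta z)\,d\beta.\]
We fix $\psi_0\ge0$ with $\int\beta\psi_0(\beta)\,d\beta=1$, and we put $f:=f_{\psi_0}$ and $\mathbf e:=(1,\ldots,1)$.

\begin{lem}\label{lem:f}
On each $\R^\ell$, the function $f_\psi$ is smooth and symmetric, and its derivatives of positive order are bounded. Moreover, with constants depending only on $n$ and $\psi$:
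\begin{enumerate}[(i)]
\item $f(z)=z_1+\ldots+z_\ell$ if $\ell\le n$;
\item $|\partial_vf_\psi|+|\partial_v^2f_\psi|\lesssim1$ if $v$ is a coordinate vector or $v=\mathbf e$;
\item $|f_\psi(z,z')-f_\psi(z)|\lesssim1+|z'|$ for $z\in\R^\ell$ and $z'\in\R$;
\item $z\cdot\nabla f_\psi=-f_{(\beta\psi)'}$.
\end{enumerate}
\end{lem}

\begin{proof}
The weights $e^{z_S}/Z_n(z)$ define a probability on the sets $S$ with $|S|\le n$. All derivatives of $\log Z_n$ of positive order are polynomials in these weights, which gives the first assertion. It suffices to prove (i)--(iii) for $G$ and then to integrate in $\beta$.

(i) If $\ell\le n$, then $Z_n(z)=\prod_j(1+e^{z_j})$, and $(1+e^{z_j})/(1+e^{-z_j})=e^{z_j}$.

(ii) The derivatives $\partial_v\log Z_n$ and $\partial_v^2\log Z_n$ are the mean and the variance of $v_S$. For the stated vectors $v$ we have $0\le v_S\le n$.

(iii) We have $Z_n(z,z')=Z_n(z)+e^{z'}Z_{n-1}(z)$ and $0\le Z_{n-1}\le Z_n$. Hence
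\[0\le\log Z_n(z,z')-\log Z_n(z)\le\log(1+e^{z'})\le1+|z'|,\]
and the same bounds hold at $(-z,-z')$.

(iv) Write $z\cdot\nabla_z[G(\beta z)]=\beta\partial_\beta[G(\beta z)]$ and integrate by parts in $\beta$.
\end{proof}

\subsection{Back to conjugate operator}
Let $F_\psi$ act on the $\ell$-boson space, for every $\ell$, as multiplication by $f_\psi(\kappa\cdot y_1,\ldots,\kappa\cdot y_\ell)$. We define
\begin{equation}\label{eq:A}
A:=D-F,\qquad F:=F_{\psi_0}.
\end{equation}
The operators $D$ and $F_\psi$ are symmetric, preserve $\Sc$, commute with $N$, and annihilate $\Omega$.

\begin{lem}\label{lem:group}
The operator $A$ is essentially self-adjoint on $\Cc^\fu$. The group $e^{itA}$ preserves $\Sc$, and for $u\in\Sc$ the map $t\mapsto e^{itA}u$ is $C^1$ with values in $\Dc$ (with the graph norm).
\end{lem}

\begin{proof}
Since $e^{itD}F(y)e^{-itD}=F(e^ty)$, the formula
\[U_t:=\exp\Big(-i\int_0^tF(e^\tau y)\,d\tau\Big)\,e^{itD}\]
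defines a unitary group. The function $F$ is smooth with tempered derivatives. Thus $U_t$ preserves $\Sc$, and $t\mapsto U_tu$ is $C^1$ in the Schwartz topology, hence in $\Dc$, with derivative $iAu$ at $t=0$. A dense invariant subspace on which a unitary group is differentiable is a core for its generator~\cite[Theorem~VIII.10]{RS}. So $A$ is essentially self-adjoint on $\Sc$ and $U_t=e^{itA}$. Finally, on each $\ell$-boson space, $\Cc^\fu$ is dense in $\Sc$ and $A$ is continuous for the Schwartz topology. Therefore $\Cc^\fu$ is a core too.
\end{proof}

By Lemma~\ref{lem:f}(iv) we have $[F_\psi,iD]=-y\cdot\nabla_yF_\psi=F_{(\beta\psi)'}$, so Jacobi's identity gives
\[\ad_{iD}\ad_{iF_\psi}=\ad_{iF_\psi}\ad_{iD}+\ad_{iF_{(\beta\psi)'}}.\]
We may thus move every $\ad_{iD}$ to the right. By induction, $\ad_{iA}^s$ is a finite linear combination of expressions
\begin{equation}\label{eq:order}
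\ad_{iF_1}\cdots\ad_{iF_r}\,\ad_{iD}^\mu,\qquad r+\mu\le s,
\end{equation}
where each $F_b$ is of the form $F_\psi$. It remains to apply these to $H_0$ and to $\Phi(\rho)$.

\subsection{Regularity of the uncoupled Hamiltonian}
We need a standard single-boson estimate, namely the elementary smooth case of Calder\'on's commutator bound~\cite{Calderon}. We include its proof.

\begin{lem}\label{lem:comm}
Let $\sigma\in C^\infty(\R^d)$ satisfy $|\partial^\alpha\sigma(k)|\lesssim_\alpha\langle k\rangle^{1-|\alpha|}$ for all $\alpha$. Let $r\ge1$, and let $\phi_1,\ldots,\phi_r$ be smooth functions of $y\in\R^d$ with tempered derivatives and with $|\nabla\phi_b|+|\nabla^2\phi_b|\le M$. Then $[\ldots[\sigma(k),\phi_1],\ldots,\phi_r]$ is bounded on $\Ld^2(\R^d)$, with norm $\lesssim_{\sigma,r}M^r$.
\end{lem}

\begin{proof}
The operator $\sigma(k)$ is the convolution with the inverse Fourier transform $\check\sigma$. We first note that
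\begin{equation}\label{eq:L1}
y^\alpha\check\sigma(y)=i^{|\alpha|}(\partial^\alpha\sigma)^\vee(y)\in\Ld^1(\R^d)\qquad\text{for $|\alpha|\ge2$}.
\end{equation}
Indeed, split $\partial^\alpha\sigma=\sum_{j\ge0}\tau_j$ by a smooth dyadic partition of unity. The functions $\tau_j(2^j\cdot)$ are supported in a fixed ball and each of their derivatives is $O(2^{-j})$. Hence $\|\check\tau_j\|_{\Ld^1}\lesssim2^{-j}$, which is summable.

The commutator has distribution kernel $\check\sigma(y-y')\prod_b(\phi_b(y')-\phi_b(y))$. By Taylor's formula, if $r\ge2$, the product is a sum of terms $(y-y')^\alpha c_\alpha(y,y')$ with $|\alpha|=r$ and with smooth coefficients $|c_\alpha|\lesssim M^r$. We then conclude by~\eqref{eq:L1} and Young's inequality. If $r=1$, we expand to second order,
\[\phi_1(y')-\phi_1(y)=-(y-y')\cdot\nabla\phi_1(y')+\sum_{|\alpha|=2}(y-y')^\alpha c_\alpha(y,y'),\qquad|c_\alpha|\lesssim M.\]
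The sum is treated as before. The first term yields the operator $-i\nabla\sigma(k)\cdot\nabla\phi_1(y)$, whose factors are bounded.
\end{proof}

\begin{lem}\label{lem:H}
In both models, the conclusions of Theorem~\ref{th:Nelson}(i) hold for the operator~\eqref{eq:A}.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:group} and~\ref{lem:crit}, it suffices to show that each expression~\eqref{eq:order}, applied to $H_0$, is $H_0$-bounded on $\Sc$. Since $[K,iD]=K$, we have
\[\ad_{iD}^\mu(H_0)=(\text{a linear combination of $1$, $P\cdot K$, $K^2$})+\dG(\Lambda^\mu\omega).\]
These are multiplication operators in momentum representation, with $K^2\le4H_0+2P^2$ and $|\Lambda^\mu\omega|\lesssim\omega$. They are thus $H_0$-bounded, which settles the case $r=0$. For $r\ge1$ we proceed in two steps.

\step1 Kinetic energy.\\
Let $T:=\sum_j\nabla_{y_j}$, so that $K=-iT$. Then
\begin{gather*}
[K,iF_\psi]=TF_\psi,\qquad[K^2,iF_\psi]=2(TF_\psi)\cdot K-i(T\cdot TF_\psi),\\
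\big[[K^2,iF_\psi],iF_{\tilde\psi}\big]=2(TF_\psi)\cdot(TF_{\tilde\psi}),
\end{gather*}
and further commutators vanish. The functions $TF_\psi=\kappa\,\partial_{\mathbf e}f_\psi$ and $T\cdot TF_\psi=|\kappa|^2\partial_{\mathbf e}^2f_\psi$ are bounded uniformly in $\ell$ by Lemma~\ref{lem:f}(ii). So all these operators are $H_0$-bounded.

\step2 Field energy.\\
In the friction model, $\Lambda^\mu\omega=|\eta|$ and $\dG(|\eta|)$ commutes with every $F_\psi$. In the Nelson model, $\sigma:=\Lambda^\mu\omega$ satisfies the assumption of Lemma~\ref{lem:comm}. On the $\ell$-boson space we apply that lemma to each term of $\dG(\sigma)=\sum_{j=1}^\ell\sigma(k_j)$, in the variable $y_j$, with the other variables frozen. By Lemma~\ref{lem:f}(ii), the constant $M$ is independent of these variables and of $\ell$. Summing over $j$, we get
\[\|\ad_{iF_1}\cdots\ad_{iF_r}(\dG(\sigma))u\|\lesssim\|Nu\|\le\tfrac1m\|H_0u\|.\qedhere\]
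\end{proof}

\subsection{Regularity of the interaction}
Set $w:=m$ in the Nelson model and $w:=|\eta|$ in the friction model. In both cases $w\le\omega$, and $w$ does not depend on $k$.

\begin{lem}\label{lem:Phi}
Assume that
\begin{equation}\label{eq:rho}
(1+w^{-1/2})\,\partial_k^\gamma\Lambda^\mu\rho\in\Ld^2\qquad\text{whenever $|\gamma|+\mu\le\nu$}.
\end{equation}
Then $\ad^s_{iA}(\Phi(\rho))$ extends to an $H_0^{1/2}$-bounded operator for $0\le s\le\nu$.
\end{lem}

\begin{proof}
Consider an expression~\eqref{eq:order} with $r+\mu\le\nu$. We have $\ad_{iD}^\mu(a^*(\rho))=a^*(\rho_\mu)$ with $\rho_\mu:=(\Lambda+\frac{d+q}2)^\mu\rho$. From now on, all functions and their absolute values are taken in position representation. By Plancherel's identity and~\eqref{eq:rho}, the function $\varrho:=\langle y\rangle^r|\rho_\mu|$ satisfies $(1+w^{-1/2})\varrho\in\Ld^2$.

Let $B:=\ad_{iF_1}\cdots\ad_{iF_r}(a^*(\rho_\mu))$. For $u\in\Sc$ with $\ell$ bosons,
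\[(Bu)(y,\eta)=\frac{i^r}{\sqrt{\ell+1}}\sum_{j=1}^{\ell+1}\Big(\prod_{b=1}^r\big(F_b(\hat y_j)-F_b(y)\big)\Big)\rho_\mu(y_j,\eta_j)\,u(\hat y_j,\hat\eta_j),\]
where a hat means that the $j$th variable is omitted. By Lemma~\ref{lem:f}(iii) the product is $O(\langle y_j\rangle^r)$, so that $|Bu|\lesssim a^*(\varrho)|u|$ pointwise. The contribution of $a(\rho)$ is the adjoint form $B^*$. Hence, for all $u,v\in\Sc$,
\[|\langle v,(B+B^*)u\rangle|\lesssim\big\langle|v|,\Phi(\varrho)|u|\big\rangle\le\|v\|\Big(2\|w^{-1/2}\varrho\|\,\big\|\dG(w)^{1/2}|u|\big\|+\|\varrho\|\|u\|\Big),\]
by the usual bound on field operators. As $\dG(w)$ is a multiplication operator in position representation, $\|\dG(w)^{1/2}|u|\|=\|\dG(w)^{1/2}u\|\le\|H_0^{1/2}u\|$.
\end{proof}

\section{Quantum friction model}\label{sec:fric}

We prove Theorem~\ref{th:fric}, taking $n=1$ and $\kappa=\frac23P$ in~\eqref{eq:A}. Essential self-adjointness and item~(i) are given by Lemmas~\ref{lem:group} and~\ref{lem:H}.

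\subsection{Mourre estimate}
Let $\ell\ge1$, $X:=\sum_je^{z_j}$, and $Y:=\sum_je^{-z_j}$. As $n=1$, we have $G=\log(1+X)-\log(1+Y)$. Since $XY\ge1$,
\[\partial_{\mathbf e}G=\frac X{1+X}+\frac Y{1+Y}=1+\frac{XY-1}{(1+X)(1+Y)}\in[1,2].\]
The choice of $\psi_0$ then gives $1\le\partial_{\mathbf e}f\le2$. Consequently,
\[[p,iA]=p-V,\qquad\text{where}\quad V:=P-TF=\big(1-\tfrac23\partial_{\mathbf e}f\big)P\quad\text{satisfies}\quad|V|\le\tfrac13|P|.\]
Using $[\dG(|\eta|),iA]=\dG(|\eta|)$, we find on $\Sc\cap\Omega^\perp$,
\begin{align*}
[H_0,iA]&=\dG(|\eta|)+\tfrac12p\cdot(p-V)+\tfrac12(p-V)\cdot p\\
&=H_0+\tfrac12(p-V)^2-\tfrac12V^2\ \ge\ H_0-\tfrac1{18}P^2.
\end{align*}
Both sides are $H_0$-bounded, so the inequality extends to $\Dc\cap\Omega^\perp$. The commutator commutes with $N$ and vanishes on $\Omega$, and~\eqref{eq:Mourre} follows. Finally,
\[\e\bar\Pi_\Omega\mathds1_I(H_0)\bar\Pi_\Omega=\e\mathds1_I(H_0)-\e\mathds1_I(\tfrac12P^2)\Pi_\Omega,\]
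and $\frac12P^2\in I$ forces $\e\le P^2$. This proves item~(ii).

\subsection{Regularity of the interaction}
We have $\partial_k^\gamma\Lambda^\mu=(\Lambda+|\gamma|)^\mu\partial_k^\gamma$, and $k\cdot\nabla_k$ commutes with $\eta\cdot\nabla_\eta$. Thus (Reg$_\nu$) implies~\eqref{eq:rho}, and item~(iii) follows from Lemma~\ref{lem:Phi}.\qed

\section{Translation-invariant massive Nelson model}\label{sec:Nelson}

We prove Theorem~\ref{th:Nelson}. The function $h_n$ is convex, symmetric, and coercive. Averaging a minimizer over permutations, we obtain $\kappa\in\R^d$ with
\[h_n(\kappa,\ldots,\kappa)=E^{(n)}.\]
We take this $\kappa$ and the given $n$ in~\eqref{eq:A}. Essential self-adjointness and item~(i) are again given by Lemmas~\ref{lem:group} and~\ref{lem:H}.

\subsection{Mourre estimate}
All operators in~\eqref{eq:Mourre} commute with $N$. Both sides vanish on $\Omega$. They also vanish on the $\ell$-boson space for $\ell>n$, where $h_\ell\ge E^{(n+1)}$ by~\eqref{eq:mono} and thus $\mathds1_I(H_0)=0$. Let then $1\le\ell\le n$, and introduce the convex quadratic polynomial
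\[Q(t):=\tfrac12(P-t\kappa)^2+t\,\omega(\kappa).\]
By Lemma~\ref{lem:f}(i), we have $A=D-\sum_j\kappa\cdot y_j$ on the $\ell$-boson space. So $[H_0,iA]$ is a multiplication operator there, and the convexity of $h_\ell$ yields
\begin{equation}\label{eq:convex}
[H_0,iA]=\sum_{j=1}^\ell(k_j-\kappa)\cdot\nabla_{k_j}h_\ell\ \ge\ h_\ell-h_\ell(\kappa,\ldots,\kappa)=h_\ell-Q(\ell).
\end{equation}
We claim that $Q(\ell)\le Q(n)=E^{(n)}$. We may assume $\ell<n$. Then $n\ge2$, and~\eqref{eq:hyp} gives
\[Q(n+1)=h_{n+1}(\kappa,\ldots,\kappa)\ge E^{(n+1)}\ge\tfrac12P^2=Q(0).\]
The slope of a chord of a parabola is the derivative at the midpoint, and $Q'$ is nondecreasing. Therefore
\[\frac{Q(n)-Q(\ell)}{n-\ell}=Q'\Big(\frac{n+\ell}2\Big)\ge Q'\Big(\frac{n+1}2\Big)=\frac{Q(n+1)-Q(0)}{n+1}\ge0,\]
as claimed. The right-hand side of~\eqref{eq:convex} is thus at least $h_\ell-E^{(n)}$, which is at least $\e$ wherever $h_\ell\in I$. This proves item~(ii).

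\subsection{Regularity of the interaction}
For $|\gamma|+\mu\le\nu$, the function $\partial^\gamma\Lambda^\mu\rho$ is a linear combination of terms $k^{\alpha'}\partial^\alpha\rho$ with $|\alpha'|\le|\alpha|\le\nu$. To obtain~\eqref{eq:rho}, we thus only need $\langle k\rangle^j\nabla^j\rho\in\Ld^2$ for $0\le j\le\nu$. On the unit ball this holds since $\rho\in H^\nu$. On the annulus $\mathcal A_R:=\{R<|k|<2R\}$, the Sobolev interpolation inequality on $\mathcal A_1$ gives by scaling
\[R^j\|\nabla^j\rho\|_{\Ld^2(\mathcal A_R)}\lesssim\|\rho\|_{\Ld^2(\mathcal A_R)}+R^\nu\|\nabla^\nu\rho\|_{\Ld^2(\mathcal A_R)}.\]
We square this and sum over $R=1,2,4,\ldots$ Item~(iii) now follows from Lemma~\ref{lem:Phi}.\qed

\appendix
\section{Mourre's commutator method}\label{app}

Let $H$ and $A$ be self-adjoint operators on a Hilbert space $\Hc$. Let $U_t:=e^{itA}$, and equip $\Dc:=\Dc(H)$ with the graph norm. One says that $H$ is of class $C^\infty(A)$ if $t\mapsto U_{-t}(H+i)^{-1}U_t$ is strongly $C^\infty$. A Mourre estimate on $I$ is called strict if its lower bound is a positive multiple of $\mathds1_I(H)$. If $A$ preserves a subspace $\Sc$ and $B$ is a form on $\Sc$, then $\ad_{iA}(B)=[B,iA]$ is the form
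\[(v,u)\mapsto B(v,iAu)+B(iAv,u)\qquad\text{on $\Sc$}.\]
The following criterion is a standard one, cf.~\cite{Mourre,ABG}. We prove it in the form used above.

\begin{lem}\label{lem:crit}
Let $\Sc\subset\Dc\cap\Dc(A)$ be a core for $H$ that is preserved by $A$ and by all $U_t$. Assume that $t\mapsto U_tu$ is $C^1$ with values in $\Dc$ for $u\in\Sc$. Assume also that each form $\ad^s_{iA}(H)$ on $\Sc$ is given by a bounded operator $B_s:\Dc\to\Hc$. Then $U_t$ preserves $\Dc$, and $H$ is of class $C^\infty(A)$.
\end{lem}

\begin{proof}
For $u,v\in\Sc$, the derivative of $\langle U_tv,B_sU_tu\rangle$ is $\langle U_tv,B_{s+1}U_tu\rangle$. Hence
\begin{equation}\label{eq:Duhamel}
U_{-t}B_sU_tu=B_su+\int_0^tU_{-\tau}B_{s+1}U_\tau u\,d\tau.
\end{equation}
For $s=0$, Gr\"onwall's inequality gives $\|(H+i)U_tu\|\le e^{C|t|}\|(H+i)u\|$. As $\Sc$ is a core, $U_t$ restricts to a strongly continuous group on $\Dc$, and~\eqref{eq:Duhamel} holds for all $u\in\Dc$. The maps $t\mapsto U_{-t}B_sU_t\in\mathcal L(\Dc,\Hc)$ are locally bounded. By~\eqref{eq:Duhamel} they are then continuous in norm, and each is the derivative of the previous one. Thus $U_{-t}(H+i)U_t$ is a smooth family of isomorphisms from $\Dc$ to $\Hc$, and its inverse is smooth too.
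\end{proof}

Differentiating~\eqref{eq:Duhamel} weakly at $t=0$ and using the symmetry of $B_s$, we also get $B_{s+1}=[B_s,iA]$ as forms on $\Dc\cap\Dc(A)$. The same argument applies to the commutators of $\Phi(\rho)$ up to order $\nu$. The commutators computed on $\Sc$ therefore agree with those defined on $\Dc\cap\Dc(A)$, which is the convention of~\cite{DS}.

\end{document}
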